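\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\mm}{\mathfrak{m}}

\title[Optimal Berry--Esseen bounds]{Optimal Berry--Esseen bounds for the operator-valued and the multivariate free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

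\begin{document}

\begin{abstract}
We prove Berry--Esseen bounds of optimal order for sums of variables that are free with amalgamation in a tracial $W^*$-probability space. For $2\le p\le\infty$, the $p$-Wasserstein distance between the distribution of such a sum and that of its operator-valued semicircular model is at most a universal constant times the $\ell^p$-norm of the $L^p$-norms of the summands. In the operator-valued free Central Limit Theorem, this improves the L\'evy rate $n^{-1/14}$ of Banna and Mai to $n^{-1/2}$ for bounded summands and to $n^{-1/5}$ under a fourth moment bound. Both rates are sharp. In the scalar-valued multivariate case, we bound the Kolmogorov distance by the third Lyapunov fraction, uniformly over all linear matrix pencils. This gives the rate $n^{-1/2}$ for every selfadjoint noncommutative polynomial.
\end{abstract}

\maketitle

\section{Introduction}

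Operator-valued free probability replaces the expectation by a conditional expectation onto a subalgebra $\B$, and independence by freeness with amalgamation over $\B$. Its Central Limit Theorem (CLT), due to Voiculescu \cite{Voi95} and Speicher \cite{Sp98}, has the $\B$-valued semicircular elements as limits. The distributions of these elements can have atoms, gaps and unbounded densities, which makes quantitative results harder to obtain than in the scalar case. In this paper, we find the optimal order of convergence without any regularity assumption on the limit.

Let $(\A,\varphi,E,\B)$ be an operator-valued $W^*$-probability space and let $\xi_1,\dots,\xi_n$ be selfadjoint, centered and free over $\B$. Put $X_n=n^{-1/2}\sum_j\xi_j$ and let $S_n$ be the $\B$-valued semicircular element with the same covariance. By an operator-valued Lindeberg method, Banna and Mai \cite[Theorem 3.2]{BM} bounded the L\'evy distance by
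\begin{equation}\label{eq:BM}
L(\mu_{X_n},\mu_{S_n})\le c\,A_1^{1/7}n^{-1/14},
\end{equation}
where $A_1$ depends on the second and fourth $\B$-valued moments. Bounds on Cauchy transforms were also obtained by Speicher \cite{Sp07}, Mai and Speicher \cite{MSp}, and Jekel and Liu \cite{JL}. To our knowledge, \eqref{eq:BM} has not been improved since; see also the discussion in \cite{BGT}. Our main result gives, with a universal constant $C_0$,
\begin{equation}\label{eq:intro}
W_p(\mu_{X_n},\mu_{S_n})\le C_0\,n^{\frac1p-\frac12}\max_j\|\xi_j\|_p\qquad\text{for all }2\le p\le\infty,
\end{equation}
where $W_p$ is the Wasserstein distance. For $p=\infty$, it says that \emph{every quantile} of $X_n$ lies within $C_0n^{-1/2}\max_j\|\xi_j\|$ of the corresponding quantile of $S_n$. For the L\'evy distance, we deduce
\[
L(\mu_{X_n},\mu_{S_n})\le C_0\min\Big\{\max_j\|\xi_j\|\,n^{-1/2},\ \max_j\|\xi_j\|_4^{4/5}\,n^{-1/5},\ A_1^{1/4}n^{-1/8}\Big\}.
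\]
Each of these three bounds is optimal up to the constant. For finite $p$, \eqref{eq:intro} is a free counterpart of a classical inequality of Sakhanenko \cite{Sak}.

We next turn to joint distributions, which are studied through test functions such as linear matrix pencils and noncommutative polynomials. For $\B=\C$ and one variable, the Kolmogorov distance is well understood. After work of Chistyakov and G\"otze \cite{CG} and Neufeld \cite{Neu}, among others, Maejima and Sakuma \cite{MS} recently proved that it is bounded by a constant times the third Lyapunov fraction. For several variables, free Stein kernels give rates for the free entropy and the quadratic free Wasserstein distance \cite{FN,CFM}. The Kolmogorov rates in \cite[Corollary 4.8]{BM}, however, are $n^{-1/14}$ for semi-flat pencils and $n^{-1/(2^{r+3}-6)}$ for polynomials of degree $r$. We extend the bound of Maejima and Sakuma to all pencils, with a constant that depends neither on the pencil, nor on its size, nor on the number of variables. The rate $n^{-1/2}$ then follows for every polynomial. For polynomials with coefficients in an arbitrary $\B$, we get this rate in the L\'evy distance.

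Our method also applies to operator-valued Wigner matrices, for which the approach of \cite{BM} gives no decaying L\'evy bound without further assumptions. It further improves, from $1/5$ to the optimal $1/2$, the H\"older exponent for the dependence of a semicircular distribution on its covariance \cite{BM,Mai}. We use the trace throughout, so the non-tracial results of \cite{BM,Mai} are not covered. Our universal constants are large and we have not tried to optimize them.

For the proofs, we interpolate between the sum and its semicircular model and differentiate the logarithmic potential along the path. The main point is that the imaginary part of this derivative is bounded by the smoothed density of states times the norm of the largest summand, on the whole upper half-plane. The quantiles therefore move with bounded speed, and no smoothing inequality is needed. Several ingredients have antecedents. Cumulant expansions along such a path were used for random matrices by Brailovskaya and van Handel \cite{BvH}, and Mai \cite{Mai} interpolated continuously in the Dyson equation. The use of the imaginary part of that equation, and of conjugation by the square root of the imaginary part of its solution, goes back to Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}. Truncation at a fixed scale, followed by analytic continuation of the $R$-transform identity, appears in the scalar proof of \cite{MS}.

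Section \ref{sec:prelim} fixes the notation. The operator-valued results, their applications and their optimality are presented in Section \ref{sec:opval}, and the multivariate results in Section \ref{sec:multi}. Section \ref{sec:lemmas} contains four lemmas, from which the theorems are derived in Sections \ref{sec:proof-opval} and \ref{sec:proof-multi}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Probability spaces and Cauchy transforms}
Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state $\varphi$, $\B\subseteq\A$ is a unital von Neumann subalgebra, and $E:\A\to\B$ is the conditional expectation with $\varphi\circ E=\varphi$. We write $\|x\|_p=\varphi(|x|^p)^{1/p}$ and $\|x\|_\infty=\|x\|$. The map $E$ is a contraction for all these norms. An element $x$ is \emph{centered} if $E[x]=0$. We enlarge $\A$ by amalgamated free products whenever we need free copies. Matrices are considered in $(M_m(\A),\tr_m\otimes\varphi,\id_m\otimes E,M_m(\B))$, and freeness over $\B$ lifts to freeness over $M_m(\B)$.

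For $Y=Y^*$, let $\mu_Y$ be its distribution with respect to $\varphi$ and $\F_Y$ its cumulative distribution function. For $z\in\C^+$, we put
\[
G=G_Y(z)=E[(z-Y)^{-1}],\qquad V=-\Im G,\qquad T=V^{1/2}.
\]
Since $V\ge\Im z/(|z|+\|Y\|)^2$, both $V$ and $G$ are invertible, and
\begin{equation}\label{eq:ward}
V=G\,\Im(G^{-1})\,G^*=G^*\,\Im(G^{-1})\,G.
\end{equation}

\subsection{Cumulants and semicircular families}
We refer to \cite{Sp98} for the following facts. The $\B$-valued free cumulants are given by
\begin{equation}\label{eq:moebius}
\kappa_k(u_1,\dots,u_k)=\sum_{\pi\in\NC(k)}\operatorname{M\ddot ob}(\pi,1_k)\,E_\pi[u_1,\dots,u_k],
\end{equation}
where $E_\pi$ applies $E$ in a nested way along the blocks of $\pi$. They are $\B$-bimodule maps, an element of $\B$ can be moved from the right of $u_i$ to the left of $u_{i+1}$, and $\kappa_k(u_1,\dots,u_k)^*=\kappa_k(u_k^*,\dots,u_1^*)$. Mixed cumulants of variables that are free over $\B$ vanish, and so do cumulants of order $k\ge2$ with an argument in $\B$. The $R$-transform of a centered element $y$ is the series
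\[
R_y(g)=\sum_{k\ge2}\kappa_k(yg,\dots,yg,y),\qquad g\in\B.
\]

A selfadjoint family is \emph{semicircular} over $\B$ if only its cumulants of order two are nonzero. For a single element $S$, this means $R_S=\eta$, where $\eta(b)=E[SbS]$ is the \emph{covariance}, and one has $\|S\|\le2\|\eta(\1)\|^{1/2}$. For every centered selfadjoint tuple $(u_1,\dots,u_d)$ in $\A$, there is a semicircular family in a tracial extension of $\A$ with $E[S_kbS_l]=E[u_kbu_l]$ for all $b\in\B$; see \cite{Shl}. We call it the \emph{semicircular model} of the tuple. We reserve the letter $s$ for a semicircular element with covariance $\id_\B$. It is realized by a standard semicircular variable that is tensor independent of $\B$, so $\|s\|=2$.

\subsection{The Wasserstein, L\'evy and Kolmogorov distances}
For probability measures $\mu,\nu$ on $\R$ with distribution functions $\F_\mu,\F_\nu$ and quantile functions $q_\mu,q_\nu$, let
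\begin{gather*}
W_p(\mu,\nu)=\|q_\mu-q_\nu\|_{L^p(0,1)},\qquad \Delta(\mu,\nu)=\sup_{\lambda\in\R}|\F_\mu(\lambda)-\F_\nu(\lambda)|,\\
L(\mu,\nu)=\inf\{h>0\mid \forall\lambda\in\R:\ \F_\mu(\lambda-h)-h\le\F_\nu(\lambda)\le\F_\mu(\lambda+h)+h\}.
\end{gather*}
We have $W_\infty(\mu,\nu)\le D$ if and only if $\F_\mu(\lambda-D)\le\F_\nu(\lambda)\le\F_\mu(\lambda+D)$ for all $\lambda$. Hence $L\le\min\{W_\infty,\Delta\}$, while Markov's inequality gives $L\le W_p^{p/(p+1)}$.

For selfadjoint $x,y\in\A$, we use the inequalities of Weyl and Hoffman--Wielandt (see \cite{BiV} for the latter),
\begin{equation}\label{eq:weyl}
W_\infty(\mu_x,\mu_y)\le\|x-y\|\qquad\text{and}\qquad W_2(\mu_x,\mu_y)\le\|x-y\|_2.
\end{equation}
Moreover, by \cite[Theorem 3.9]{BV93},
\begin{equation}\label{eq:rank}
\Delta(\mu_x,\mu_y)\le1-\varphi(e)\qquad\text{if $e$ is a projection with }exe=eye.
\end{equation}

\section{The operator-valued setting}\label{sec:opval}

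Let $x_1,\dots,x_n\in\A$ be selfadjoint, centered and free over $\B$. Put
\[
X=\sum_{j=1}^nx_j,\qquad \eta(b)=\sum_{j=1}^nE[x_jbx_j],
\]
and let $S$ be the semicircular model of $X$, whose covariance is $\eta$. We allow a shift $a=a^*\in\B$, which will be needed for polynomials. Set $C_0=2^{20}$.

\begin{theorem}\label{thm:main}
For every $a=a^*\in\B$,
\begin{equation}\label{eq:Winfty}
L(\mu_{a+X},\mu_{a+S})\le W_\infty(\mu_{a+X},\mu_{a+S})\le C_0\max_j\|x_j\|,
\end{equation}
and for every $2\le p<\infty$,
\begin{align}
W_p(\mu_{a+X},\mu_{a+S})&\le C_0\Big(\sum_{j=1}^n\|x_j\|_p^p\Big)^{1/p},\label{eq:Wp}\\
L(\mu_{a+X},\mu_{a+S})&\le C_0\Big(\sum_{j=1}^n\|x_j\|_p^p\Big)^{1/(p+1)}.\label{eq:Levy}
\end{align}
\end{theorem}

Two free sums with the same total covariance can be compared by the triangle inequality, which covers the setting of \cite[Theorem 3.1]{BM}. By \eqref{eq:Winfty}, the spectra of $a+X$ and $a+S$ are within Hausdorff distance $C_0\max_j\|x_j\|$; for $\B=\C$, compare the superconvergence results \cite{BV95,Kar}. By \eqref{eq:Wp}, the norms $\|X\|_p$ and $\|S\|_p$ differ by at most $C_0(\sum_j\|x_j\|_p^p)^{1/p}$, which is an additive form of the free Rosenthal inequality of \cite{JPX}.

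For the Kolmogorov distance, the summands have to be measured relative to the covariance. We define the Lyapunov fraction
\[
\Lambda=\sup\Big\{\sum_{j=1}^n\|cx_jb\|_3^3\ \Big|\ b,c\in\B,\ c\,\eta(bb^*)\,c^*\le\1\Big\}.
\]

\begin{theorem}\label{thm:Kol}
Suppose that $\rho>0$ satisfies
\begin{equation}\label{eq:dom}
x_jbx_j\le\rho^2\eta(b)\qquad\text{for all $j$ and all positive }b\in\B.
\end{equation}
Then $\Delta(\mu_{a+X},\mu_{a+S})\le2^{17}\rho$ for every $a=a^*\in\B$. If $\rho\le2^{-17}$, then moreover $\Delta(\mu_{a+X},\mu_{a+S})\le2^{13}\Lambda$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof-opval}.

\subsection{The $\B$-free Central Limit Theorem}
Let $\xi_j$, $X_n$ and $S_n$ be as in the introduction. The constant in \eqref{eq:BM} is $A_1=\sqrt{\alpha_2}\big(\sqrt{\alpha_4+\alpha_2^2}+\sqrt3\alpha_2\big)$, where
\[
\alpha_2=\max_j\|E[\xi_j^2]\|\qquad\text{and}\qquad \alpha_4=\max_j\sup_{\|b\|\le1}\|E[\xi_jb^*\xi_j^2b\xi_j]\|.
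\]

\begin{corollary}\label{cor:CLT}
The bound \eqref{eq:intro} holds, and so do the following.
\begin{enumerate}
\item $L(\mu_{X_n},\mu_{S_n})\le C_0\max_j\|\xi_j\|\,n^{-1/2}$.
\item $L(\mu_{X_n},\mu_{S_n})\le C_0\max_j\|\xi_j\|_4^{4/5}n^{-1/5}\le C_0\alpha_4^{1/5}n^{-1/5}$.
\item $L(\mu_{X_n},\mu_{S_n})\le C_0\max_j\|\xi_j\|_3^{3/4}n^{-1/8}\le C_0A_1^{1/4}n^{-1/8}$.
\item If $\B$ is finite-dimensional and the $\xi_j$ are identically distributed over $\B$, then $\Delta(\mu_{a+X_n},\mu_{a+S_n})\le Kn^{-1/2}$ for all $a=a^*\in\B$, where $K$ depends only on the $\B$-valued distribution of $\xi_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{eq:intro} and (i)--(iii), apply Theorem \ref{thm:main} to $x_j=n^{-1/2}\xi_j$, and note that $\|\xi_j\|_4^4\le\alpha_4$ and $\|\xi_j\|_3^3\le\sqrt{\alpha_2\alpha_4}\le A_1$.

For (iv), the span of $\B\xi_j\B$ is finite-dimensional and $E$ is faithful. Hence there is $\rho_0$ with $\|y\|^2\le\rho_0^2\|E[yy^*]\|$ on this span, and $\rho_0$ depends only on the distribution of $\xi_j$. Taking $y=(\eta(b)+t)^{-1/2}\xi_jb^{1/2}$ for $b\ge0$ and $t>0$, we get $\xi_jb\xi_j\le\rho_0^2(\eta(b)+t)$. Letting $t\searrow0$ gives \eqref{eq:dom} with $\rho=\rho_0n^{-1/2}$.
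\end{proof}

When the covariance of $S_n$ varies with $n$, the next theorem compares $S_n$ with its limit. It is also proved in Section \ref{sec:proof-opval}.

\begin{theorem}\label{thm:semi}
Let $S_0,S_1\in\A$ be semicircular over $\B$ with covariances $\eta_0,\eta_1$. Then, for every $a=a^*\in\B$,
\[
L(\mu_{a+S_0},\mu_{a+S_1})\le W_\infty(\mu_{a+S_0},\mu_{a+S_1})\le4\|\eta_1-\eta_0\|^{1/2}.
\]
\end{theorem}

The case $\B=\C$, $S_0=0$ shows that the exponent $1/2$ is optimal.

\subsection{Wigner matrices with variance profile}
Let $A_N=N^{-1/2}[a_{ij}]_{i,j=1}^N\in M_N(\A)$ be selfadjoint, with entries $(a_{ij})_{j\le i}$ that are centered and $*$-free over $\B$. Let $S_N$ be its semicircular model over $M_N(\B)$.

\begin{corollary}
For $2\le p\le\infty$, we have $W_p(\mu_{A_N},\mu_{S_N})\le C_0N^{\frac1p-\frac12}\max_{i,j}\|a_{ij}\|_p$. In particular, $L(\mu_{A_N},\mu_{S_N})\le C_0N^{-1/2}\max_{i,j}\|a_{ij}\|$.
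\end{corollary}

\begin{proof}
For $j\le i$, let $x_{ij}$ be the matrix that keeps only the entries $(i,j)$ and $(j,i)$ of $A_N$. These matrices are centered and free over $M_N(\B)$. They satisfy $\|x_{ij}\|=N^{-1/2}\|a_{ij}\|$ and $\sum_{j\le i}\|x_{ij}\|_p^p=N^{-1-p/2}\sum_{i,j}\|a_{ij}\|_p^p$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Optimality}
The bounds above have the right order. Moreover, the two most natural strengthenings of Theorem \ref{thm:main}, a general Kolmogorov rate and a coupling in norm, are false.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For every $n$ and $p$, each of \eqref{eq:Winfty}--\eqref{eq:Levy} is attained up to a universal factor by identically distributed variables with $\B=\C$. For \eqref{eq:Levy}, this happens with arbitrarily small right-hand side. The bounds in Corollary \ref{cor:CLT} (ii) and (iii) are attained in the same sense.
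\item If $\B=\C$ and the $\xi_j$ have a fixed common distribution with $\varphi(\xi_1^3)\ne0$, then $L(\mu_{X_n},\mu_{S_n})\ge cn^{-1/2}$ for some $c>0$ and all $n$.
\item For $\B=\ell^\infty$ and identically distributed $\xi_j$, the distance $\Delta(\mu_{X_n},\mu_{S_n})$ can exceed any prescribed null sequence for infinitely many $n$.
\item For every $n$, there are $\B$ and $x_1,\dots,x_n$ with $\|x_j\|=n^{-1/2}$ such that $\|X-S\|_2\ge1$ for every realization of $S$ in a tracial extension of $\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $r>0$ and $0<h\le1/64$. Let the $x_j$ be free with distribution $(1-\frac hn)\delta_0+\frac h{2n}(\delta_r+\delta_{-r})$. Then $\sum_j\|x_j\|_p^p=hr^p$ and $\|S\|=2\sqrt h\,r\le r/4$. By \cite[Lemma 3.2]{Voi86}, $\|X\|\le r+2\sqrt h\,r\le2r$. Hence
\[
hr^4=\sum_j\varphi(x_j^4)\le\varphi(X^4)\le\frac{r^2}{4}\,hr^2+16r^4\mu_X(\{|\lambda|>r/2\}).
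\]
Since $\mu_X$ is symmetric, $\F_X(-r/2)\ge h/50$. It follows that
\[
W_1(\mu_X,\mu_S)\ge hr/200\qquad\text{and}\qquad L(\mu_X,\mu_S)\ge\min\{r/4,h/50\}.
\]
The choice $h=1/64$, $r\le1$ settles \eqref{eq:Winfty} and \eqref{eq:Wp}, and $h=r$ settles \eqref{eq:Levy}. In the latter case, $\xi_j=\sqrt n\,x_j$ satisfies $\alpha_4=nr^5$ and $A_1\le4\sqrt n\,r^4$, which gives the last claim.

(ii) Both measures are supported in a fixed interval $[-K,K]$, and their third moments differ by $|\varphi(\xi_1^3)|n^{-1/2}$. This difference is at most
\[
3K^2\int_{-K}^K|\F_{X_n}-\F_{S_n}|\,\mathrm d\lambda\le3K^2(2K+2)L(\mu_{X_n},\mu_{S_n}).
\]

(iii) Give the $i$-th coordinate of $\ell^\infty$ the weight $2^{-i}$. Let $\xi_j=(e_{ij}-\epsilon_i)_{i\ge1}$, where $e_{i1},e_{i2},\dots$ are free projections of trace $\epsilon_i\in(0,1)$. Then $\mu_{S_n}$ has no atoms, while $\mu_{X_n}$ has an atom of mass at least $2^{-i}(1-n\epsilon_i)$. Thus $\Delta(\mu_{X_n},\mu_{S_n})\ge2^{-i-2}$ whenever $n\le1/(2\epsilon_i)$, and we can let $\epsilon_i$ decrease as fast as we like.

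(iv) Let $d=16n$, $\B=M_d(\C)$ and $x_j=n^{-1/2}\operatorname{diag}(u_{j1},\dots,u_{jd})$. Here the $u_{jk}$ are classically independent symmetric signs for fixed $j$, and the families with different $j$ are free. Any tracial extension has the form $M_d(\mathcal N)$, and in it $S=\operatorname{diag}(s_1,\dots,s_d)$ with free standard semicircular $s_k$. Let $e_\omega$, $\omega\in\{\pm1\}^d$, be the joint spectral projections of $u_{j1},\dots,u_{jd}$. Then
\[
\sum_k\varphi(u_{jk}s_k)=\sum_\omega\varphi\Big(e_\omega\sum_k\omega_ks_k\Big)\le2\sqrt d.
\]
The normalized trace of $XS$ is therefore at most $2\sqrt{n/d}=1/2$, whereas $\|X\|_2=\|S\|_2=1$.
\end{proof}

\section{The multivariate setting}\label{sec:multi}

Now let $x_j=(x_j^{(1)},\dots,x_j^{(d)})$, $1\le j\le n$, be tuples of centered selfadjoint elements such that the algebras $\B\langle x_j\rangle$ are free over $\B$. Let $X=\sum_jx_j$ and let $S=(S^{(1)},\dots,S^{(d)})$ be its semicircular model. Non-selfadjoint variables and circular limits, as in \cite{BM}, are included by passing to real and imaginary parts. For a selfadjoint tuple $u$, we put
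\[
|u|=\Big(\sum_k(u^{(k)})^2\Big)^{1/2}\qquad\text{and}\qquad\|u\|_p=\||u|\|_p.
\]
This is the $L^p$-norm of the column with entries $u^{(k)}$, and it satisfies the triangle inequality.

When $\B=\C$, we call $X$ \emph{standardized} if $\varphi(X^{(k)}X^{(l)})=\delta_{kl}$. This can be arranged by a linear change of variables, after discarding the linear combinations that vanish. In this case, we set
\[
\ell=\sum_{j=1}^n\varphi\big(\min\{|x_j|^2,|x_j|^3\}\big)\le\sum_{j=1}^n\|x_j\|_3^3.
\]

\subsection{Linear matrix pencils}
A selfadjoint linear matrix pencil is an expression $g(u)=Q_0\otimes\1+\sum_{k=1}^dQ_k\otimes u^{(k)}$ with selfadjoint $Q_0,\dots,Q_d\in M_m(\C)$. For general $\B$, Theorems \ref{thm:main} and \ref{thm:Kol} apply directly to $g(X)$ over $M_m(\B)$. For $\B=\C$, the domination condition \eqref{eq:dom} can be dropped.

\begin{theorem}\label{thm:pencil}
There is a universal constant $C_1$ such that, if $\B=\C$ and $X$ is standardized, then
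\[
\Delta(\mu_{g(X)},\mu_{g(S)})\le C_1\ell
\]
for every selfadjoint linear matrix pencil $g$ of any size.
\end{theorem}

No flatness is assumed, and $\mu_{g(S)}$ may have atoms. The case $d=m=1$ is the theorem of Maejima and Sakuma \cite{MS}.

\subsection{Noncommutative polynomials}
Let $P\in\B\langle t_1,\dots,t_d\rangle$ be a selfadjoint polynomial in selfadjoint indeterminates. By the linearization trick (see \cite{BMS} and \cite[Theorem A.2]{BM}), we can write
\begin{equation}\label{eq:lin}
P=-v^*Q^{-1}v,\qquad Q=Q_0+\sum_{k=1}^dQ_kt_k.
\end{equation}
Here $v\in\C^m$, the matrices $Q_0\in M_m(\B)$ and $Q_1,\dots,Q_d\in M_m(\C)$ are selfadjoint, and $Q$ is invertible in $M_m(\B\langle t_1,\dots,t_d\rangle)$. For $\B=\C$, one can bound $m$ in terms of $d$ and the degree of $P$.

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item If $\B=\C$ and $X$ is standardized, then
\[
\Delta(\mu_{P(X)},\mu_{P(S)})\le C_1(m+1)\,\ell.
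\]
\item Let $\B$ be arbitrary and suppose that $\|E[(X^{(k)})^2]\|\le\sigma^2$ for all $k$. There is a constant $K$, depending only on $P$ and $\sigma$, such that for $2\le p<\infty$,
\[
L(\mu_{P(X)},\mu_{P(S)})\le K\min\Big\{\max_j\|x_j\|_\infty,\ \Big(\sum_j\|x_j\|_p^p\Big)^{1/(p+1)}\Big\}.
\]
\item If $\B$ is finite-dimensional and $x_j=n^{-1/2}\xi_j$ with tuples $\xi_j$ that are identically distributed over $\B$, then $\Delta(\mu_{P(X)},\mu_{P(S)})\le Kn^{-1/2}$, where $K$ depends only on $P$ and the distribution of $\xi_1$.
\end{enumerate}
\end{theorem}

For $x_j=n^{-1/2}\xi_j$, we have $\ell\le n^{-1/2}\max_j\|\xi_j\|_3^3$. So (i) gives the rate $n^{-1/2}$ in every degree, under a third moment bound only. By Proposition \ref{prop:sharp} (ii), this order cannot be improved in general. Theorems \ref{thm:pencil} and \ref{thm:poly} are proved in Section \ref{sec:proof-multi}.

\section{Useful lemmas and estimates}\label{sec:lemmas}

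We begin with a H\"older inequality for cumulants.

\begin{lemma}\label{lem:holder}
If $p_1,\dots,p_k\in[1,\infty]$ and $1/p=\sum_i1/p_i\le1$, then
\[
\|\kappa_k(u_1,\dots,u_k)\|_p\le16^k\prod_{i=1}^k\|u_i\|_{p_i}.
\]
\end{lemma}

\begin{proof}
Applying H\"older's inequality and the contractivity of $E$ block by block gives $\|E_\pi[u_1,\dots,u_k]\|_p\le\prod_i\|u_i\|_{p_i}$. In \eqref{eq:moebius}, the number of terms and the moduli of the coefficients are at most $4^k$; see \cite[Lectures 9, 10 and 13]{NS}.
\end{proof}

The next lemma is the free integration by parts formula, together with the resulting Dyson equation.

\begin{lemma}\label{lem:dyson}
Let $Y=a+\sum_jy_j$, where $a=a^*\in\B$ and the $y_j$ are selfadjoint, centered and free over $\B$. Let $\Omega\subseteq\C^+$ be a connected open set that contains $i\gamma$ for all large $\gamma$, and suppose that the series $R_{y_j}(G_Y(z))$ converge locally uniformly on $\Omega$. Then, on $\Omega$,
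\[
E[y_j(z-Y)^{-1}]=R_{y_j}(G)\,G\qquad\text{and}\qquad G^{-1}=z-a-\sum_jR_{y_j}(G).
\]
\end{lemma}

\begin{proof}
Group the partitions in the moment-cumulant formula according to the block of the first factor. This gives
\[
E[y_jY^N]=\sum_{k\ge2}\ \sum_{i_1+\dots+i_k=N+1-k}\kappa_k\big(y_jE[Y^{i_1}],YE[Y^{i_2}],\dots,YE[Y^{i_k}]\big).
\]
By freeness, each $Y$ outside the expectations can be replaced by $y_j$. We multiply by $z^{-N-1}$ and sum over $N$. For large $|z|$, the sums converge absolutely by Lemma \ref{lem:holder} and yield the first identity. It extends to $\Omega$ by analyticity. The second identity follows by summing over $j$, since $E[(Y-a)(z-Y)^{-1}]=(z-a)G-\1$.
\end{proof}

Adding a small multiple of $s$ makes the Cauchy transform bounded up to the real axis.

\begin{lemma}\label{lem:reg}
If $Y'=Y'^*$ is free from $s$ over $\B$ and $\epsilon>0$, then $\|G_{Y'+\epsilon s}(z)\|\le1/\epsilon$ for all $z\in\C^+$.
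\end{lemma}

\begin{proof}
Write $G=G_{Y'+\epsilon s}(z)$ and $u=(z-\epsilon^2G-Y')^{-1}$. Then $G=E[u]$. For large $\Im z$, this is the additivity of the $R$-transform \cite{Voi95,Sp98}, and both sides are analytic on $\C^+$. Consequently,
\[
V=E[u^*(\Im z+\epsilon^2V)u]\ge\epsilon^2G^*VG,
\]
where we used $E[(u-G)^*V(u-G)]\ge0$. In the same way, $V\ge\epsilon^2GVG^*$.

Let $\sigma>1/\epsilon$, and let $e$ and $f$ be the spectral projections of $G^*G$ and $GG^*$ for $[\sigma^2,\infty)$. Then $GeG^*\ge\sigma^2f$ and $G^*fG\ge\sigma^2e$. Therefore
\[
\varphi(Ve)\ge\epsilon^2\varphi(VGeG^*)\ge\epsilon^2\sigma^2\varphi(Vf)\ge\epsilon^4\sigma^2\varphi(VG^*fG)\ge\epsilon^4\sigma^4\varphi(Ve).
\]
Thus $\varphi(Ve)=0$, and $e=0$ because $V$ is invertible.
\end{proof}

Finally, let $(Y_t)_{t\in[0,1]}$ be a norm-continuous path of selfadjoint elements that is $C^1$ on $(0,1)$. With the principal branch of the logarithm, put $\Phi_t(z)=\varphi[\log(z-Y_t)]$. By traciality,
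\begin{equation}\label{eq:dPhi}
\partial_t\Phi_t(z)=-\varphi\big[\dot Y_t\,(z-Y_t)^{-1}\big].
\end{equation}

\begin{lemma}\label{lem:transport}
Let $D\ge0$ and write $V=-\Im G_{Y_t}(z)$.
\begin{enumerate}
\item If $|\Im\,\partial_t\Phi_t(z)|\le D\varphi(V)$ for all $t\in(0,1)$ and $z\in\C^+$, then $W_\infty(\mu_{Y_0},\mu_{Y_1})\le D$.
\item If $|\Im\,\partial_t\Phi_t(z)|\le D$ for all $t\in(0,1)$ and $z\in\C^+$, then $\Delta(\mu_{Y_0},\mu_{Y_1})\le D/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma>0$, let $F(t,\lambda)=1-\frac1\pi\Im\Phi_t(\lambda+i\gamma)$. Then $\partial_\lambda F=\varphi(V)/\pi$. As $\gamma\searrow0$, $F(t,\lambda)$ tends to $\F_{Y_t}(\lambda)$ at all continuity points of $\F_{Y_t}$.

In case (i), we have $|\partial_tF|\le D\,\partial_\lambda F$. So $F(t,\lambda+Dt)$ is nondecreasing in $t$ and $F(t,\lambda-Dt)$ is nonincreasing, whence
\[
F(1,\lambda-D)\le F(0,\lambda)\le F(1,\lambda+D).
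\]
In case (ii), we have $|F(1,\lambda)-F(0,\lambda)|\le D/\pi$. Letting $\gamma\searrow0$ gives the required inequalities for all but countably many $\lambda$, and then for all $\lambda$ by right-continuity.
\end{proof}

\section{Proofs in the operator-valued setting}\label{sec:proof-opval}

\subsection{The interpolation}
We take $x_1,\dots,x_n,S,s$ free over $\B$. For $\epsilon\ge0$, let
\[
Y_t=a+\sqrt t\,X+\sqrt{1-t}\,S+\epsilon s.
\]
Fix $t\in(0,1)$, and let $G$, $V$ and $T$ refer to $Y_t$. Suppose that $\Omega$ is a domain as in Lemma \ref{lem:dyson} for the summands $\sqrt t\,x_j$, $\sqrt{1-t}\,S$ and $\epsilon s$. On $\Omega$, we then have
\[
G^{-1}=z-a-\epsilon^2G-\eta(G)-\sum_j\sum_{k\ge3}t^{k/2}\kappa_k(x_jG,\dots,x_jG,x_j).
\]
The adjoint of each cumulant here is obtained by replacing $G$ with $G^*$. Doing so one argument at a time and using $G-G^*=-2iV$, we get
\begin{equation}\label{eq:ImG}
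\Im(G^{-1})=\Im z+\epsilon^2V+\eta(V)+\sum_j\sum_{k\ge3}t^{k/2}H_{j,k},
\end{equation}
with the selfadjoint elements
\[
H_{j,k}=\sum_{i=1}^{k-1}\kappa_k\big(\underbrace{x_jG,\dots,x_jG}_{i-1},x_jV,\underbrace{x_jG^*,\dots,x_jG^*}_{k-1-i},x_j\big).
\]
Next, we insert $\dot Y_t=\frac1{2t}\sqrt t\,X-\frac1{2(1-t)}\sqrt{1-t}\,S$ into \eqref{eq:dPhi} and use the first identity of Lemma \ref{lem:dyson}. The terms of order two cancel, which leaves
\begin{equation}\label{eq:deriv}
\partial_t\Phi_t(z)=-\frac12\sum_j\sum_{k\ge3}t^{k/2-1}\varphi\big[\kappa_k(x_jG,\dots,x_jG)\big].
\end{equation}
We fix $\theta=2^{-16}$ and note that
\begin{equation}\label{eq:sums}
\sum_{k\ge3}(k-1)16^k\theta^{k-2}\le\frac14,\qquad\sum_{k\ge3}k\,16^k\theta^{k-3}\le2^{14},\qquad\sum_{k\ge3}16^k\theta^{k-3}\le2^{13}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{\bf Proof of \eqref{eq:Winfty}}
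We may assume that $\delta=\max_j\|x_j\|>0$. Choose $\epsilon=\delta/\theta$. By Lemma \ref{lem:reg}, $\|G\|\le\theta/\delta$ on $\C^+$. By Lemma \ref{lem:holder}, we can therefore take $\Omega=\C^+$. Put
\[
N_j=\|Tx_jG\|_2^2+\|Gx_jT\|_2^2,\qquad\text{so that}\qquad\sum_jN_j=\varphi\big[(GG^*+G^*G)\,\eta(V)\big].
\]
By taking adjoints, we see that $\|Tx_jg\|_2$ and $\|gx_jT\|_2$ are at most $N_j^{1/2}$ for both $g\in\{G,G^*\}$.

\emph{Step 1: cumulants with one factor $V$.} Let $k\ge3$ and $b_1,\dots,b_k\in\B$. Suppose that $b_i=V$ for one index $i$, and that every other $b_l$ is a nonempty product of factors $G$ and $G^*$. Let $q$ be the total number of these factors. We claim that
\begin{equation}\label{eq:key}
\big|\varphi\big[\kappa_k(x_jb_1,\dots,x_jb_k)\big]\big|\le16^k\,\delta^{k-2}(\theta/\delta)^{q-2}N_j.
\end{equation}
Indeed, for any factorizations $b_l=b_l'b_l''$ in $\B$, traciality and the bimodule property give
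\[
\varphi\big[\kappa_k(x_jb_1,\dots,x_jb_k)\big]=\varphi\big[\kappa_k(b_k''x_jb_1',\ b_1''x_jb_2',\ \dots,\ b_{k-1}''x_jb_k')\big].
\]
We read indices modulo $k$; since $k\ge3$, the indices $i-1$, $i$, $i+1$ are distinct. Take $b_i'=b_i''=T$. Let $b_{i-1}''=g$ be the last factor of $b_{i-1}$, and let $b_{i+1}'=g'$ be the first factor of $b_{i+1}$. Take $b_l''=\1$ for the other indices. Two of the arguments are then $gx_jT$ and $Tx_jg'$. The remaining ones together contain $k-2$ factors $x_j$ and $q-2$ factors $G$ or $G^*$. Lemma \ref{lem:holder}, with exponent $2$ for these two arguments and $\infty$ for the others, proves \eqref{eq:key}.

\emph{Step 2: the $N_j$ are controlled by the density.} By \eqref{eq:ward},
\[
2\varphi(V)=\varphi\big[(GG^*+G^*G)\,\Im(G^{-1})\big].
\]
We insert \eqref{eq:ImG} and drop the nonnegative contributions of $\Im z$ and $\epsilon^2V$. The quantity $\varphi[(GG^*+G^*G)H_{j,k}]$ is a sum of $2(k-1)$ terms as in Step 1, with $b_k\in\{GG^*,G^*G\}$ and $q=k$. Hence, by \eqref{eq:key} and \eqref{eq:sums},
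\[
2\varphi(V)\ge\Big(1-2\sum_{k\ge3}(k-1)16^k\theta^{k-2}\Big)\sum_jN_j\ge\frac12\sum_jN_j.
\]

\emph{Step 3: the speed of the quantiles.} The complex conjugate of $\varphi[\kappa_k(x_jG,\dots,x_jG)]$ is $\varphi[\kappa_k(x_jG^*,\dots,x_jG^*)]$. Telescoping as before, its imaginary part is, up to sign, a sum of $k$ terms as in Step 1 with $q=k-1$. By \eqref{eq:deriv}, \eqref{eq:key}, \eqref{eq:sums} and Step 2,
\[
|\Im\,\partial_t\Phi_t(z)|\le\frac\delta2\sum_{k\ge3}k\,16^k\theta^{k-3}\sum_jN_j\le2^{15}\delta\,\varphi(V).
\]
Lemma \ref{lem:transport} (i) gives $W_\infty(\mu_{Y_0},\mu_{Y_1})\le2^{15}\delta$. By \eqref{eq:weyl}, removing $\epsilon s$ costs at most $2\epsilon=2^{17}\delta$ at each end of the path. Altogether,
\begin{equation}\label{eq:Winfty2}
W_\infty(\mu_{a+X},\mu_{a+S})\le2^{19}\delta=\tfrac12C_0\,\delta.
\end{equation}

\subsubsection*{\bf Proof of \eqref{eq:Wp} and \eqref{eq:Levy}}
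For $p=2$, \eqref{eq:Wp} follows from \eqref{eq:weyl}, as $\|X\|_2^2=\|S\|_2^2=\sum_j\|x_j\|_2^2$. Let $p>2$. For $r>0$, let $f_r(\lambda)=\max\{-r,\min\{\lambda,r\}\}$ and
\[
x_j'=f_r(x_j)-E[f_r(x_j)],\qquad x_j''=x_j-x_j'.
\]
The $x_j'$ are centered and free over $\B$, with $\|x_j'\|\le2r$. The $x_j''$ are pairwise orthogonal in $L^2$, and $x_j''$ is obtained by centering $x_j-f_r(x_j)$. With $X'=\sum_jx_j'$ and $X''=\sum_jx_j''$, we thus have
\[
\|X''\|_2^2\le\Theta(r):=\sum_j\varphi\big[(|x_j|-r)_+^2\big].
\]
Let $(S',S'')$ be the semicircular model of $(X',X'')$. Then $S'+S''$ has the $\B$-valued distribution of $S$, and $\|S''\|_2=\|X''\|_2$. By \eqref{eq:weyl} and \eqref{eq:Winfty2},
\begin{gather*}
W_2(\mu_{a+X},\mu_{a+X'})\le\Theta(r)^{1/2},\qquad W_2(\mu_{a+S},\mu_{a+S'})\le\Theta(r)^{1/2},\\
W_\infty(\mu_{a+X'},\mu_{a+S'})\le C_0r.
\end{gather*}
Let $\psi$ be the modulus of the difference of the quantile functions of $a+X$ and $a+S$. The three bounds imply
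\[
\int_0^1(\psi(u)-C_0r)_+^2\,\mathrm du\le4\Theta(r)\qquad\text{for every }r>0.
\]
We multiply by $r^{p-3}$ and integrate over $r>0$. For $\lambda\ge0$ and $K>0$, we have
\[
\int_0^\infty(\lambda-Kr)_+^2\,r^{p-3}\,\mathrm dr=c_pK^{2-p}\lambda^p,\qquad c_p=\int_0^1(1-r)^2r^{p-3}\,\mathrm dr\in(0,\infty).
\]
The constant $c_p$ appears on both sides and cancels, so that $\int_0^1\psi^p\le4C_0^{p-2}\sum_j\|x_j\|_p^p$. This proves \eqref{eq:Wp}. The bound \eqref{eq:Levy} follows from $L\le W_p^{p/(p+1)}$.\qed

\subsection{Proof of Theorem \ref{thm:Kol}}
If $c\,\eta(bb^*)\,c^*\le\1$, then $\|cx_jb\|\le\rho$ by \eqref{eq:dom}, and $\sum_j\|cx_jb\|_2^2\le1$. Hence $\Lambda\le\rho$. As $\Delta\le1$, it suffices to prove the second assertion. So let $\rho\le2^{-17}=\theta/2$.

We use the interpolation with $\epsilon=0$. Now $G$ need not be bounded, and we work instead with
\[
\tx_j=T^{-1}Gx_jT\qquad\text{and}\qquad\Gamma(z)=T^{-1}G\,\eta(V)\,G^*T^{-1}=\sum_jE[\tx_j\tx_j^*].
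\]
By \eqref{eq:dom}, $\|\tx_j\|^2\le\rho^2\|\Gamma\|$. The function $\Gamma$ is continuous on $\C^+$, and
\[
\|\Gamma(i\gamma)\|\le\|V^{-1}\|\,\|G\|^2\,\|\eta\|\,\|V\|\longrightarrow0\qquad\text{as }\gamma\to\infty.
\]
Let $\Omega$ be the connected component of $\{z\in\C^+\mid\|\Gamma(z)\|<4\}$ that contains $i\gamma$ for large $\gamma$. On $\Omega$, we have $\|\tx_j\|\le\theta$ and
\begin{equation}\label{eq:conj}
\kappa_k(x_jG,\dots,x_jG,x_j)=G^{-1}T\,\kappa_k(\tx_j,\dots,\tx_j)\,T^{-1}.
\end{equation}
By Lemma \ref{lem:holder}, the $R$-transforms converge locally uniformly on $\Omega$. So \eqref{eq:ImG} and \eqref{eq:deriv} hold there.

We show that $\Omega=\C^+$. By the bimodule property,
\[
\widetilde H_{j,k}:=T^{-1}G\,H_{j,k}\,G^*T^{-1}=\sum_{i=1}^{k-1}\kappa_k\big(\underbrace{\tx_j,\dots,\tx_j}_{i},\underbrace{\tx_j^*,\dots,\tx_j^*}_{k-i}\big).
\]
For $b\in\B$, we apply Lemma \ref{lem:holder} with exponent $2$ for the outer arguments $b^*\tx_j$ and $\tx_j^*b$, and obtain
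\[
|\varphi(b^*\widetilde H_{j,k}b)|\le(k-1)16^k\theta^{k-2}\,\varphi\big(b^*E[\tx_j\tx_j^*]\,b\big).
\]
As $b$ is arbitrary, $\widetilde H_{j,k}\ge-(k-1)16^k\theta^{k-2}E[\tx_j\tx_j^*]$. Together with \eqref{eq:ward}, \eqref{eq:ImG} and \eqref{eq:sums}, this gives on $\Omega$
\[
\1=T^{-1}G\,\Im(G^{-1})\,G^*T^{-1}\ge\Gamma+\sum_j\sum_{k\ge3}t^{k/2}\widetilde H_{j,k}\ge\frac34\Gamma.
\]
Thus $\|\Gamma\|\le2$ on $\Omega$. By continuity, $\Omega$ has no boundary point in $\C^+$, so $\Omega=\C^+$.

Taking $b=T$ and $c=2^{-1/2}T^{-1}G$ in the definition of $\Lambda$, we get $\sum_j\|\tx_j\|_3^3\le2^{3/2}\Lambda$. By \eqref{eq:conj} and Lemma \ref{lem:holder},
\[
\big|\varphi[\kappa_k(x_jG,\dots,x_jG)]\big|=\big|\varphi[\kappa_k(\tx_j,\dots,\tx_j)]\big|\le16^k\theta^{k-3}\|\tx_j\|_3^3.
\]
Now \eqref{eq:deriv} and \eqref{eq:sums} yield $|\partial_t\Phi_t(z)|\le2^{14}\Lambda$ on $\C^+$. We conclude with Lemma \ref{lem:transport} (ii).\qed

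\subsection{Proof of Theorem \ref{thm:semi}}
Take $S_0,S_1,s$ free over $\B$, and let $Y_t=a+\sqrt t\,S_1+\sqrt{1-t}\,S_0+\epsilon s$ with $\epsilon>0$. Put $\zeta=\eta_1-\eta_0$. All $R$-transforms are linear, so Lemma \ref{lem:dyson} applies on $\C^+$ and gives $\partial_t\Phi_t=-\frac12\varphi[\zeta(G)G]$. The map $\zeta$ preserves selfadjointness, and $\varphi[\zeta(b)c]=\varphi[b\,\zeta(c)]$ by traciality. Hence, by Lemma \ref{lem:reg},
\[
|\Im\,\partial_t\Phi_t|=\big|\varphi[\zeta(\Re G)V]\big|\le\frac{\|\zeta\|}{\epsilon}\,\varphi(V).
\]
Lemma \ref{lem:transport} (i) and \eqref{eq:weyl} give $W_\infty(\mu_{a+S_0},\mu_{a+S_1})\le4\epsilon+\|\zeta\|/\epsilon$. It remains to optimize over $\epsilon$.\qed

\section{Proofs in the multivariate setting}\label{sec:proof-multi}

\subsection{Linear matrix pencils: proof of Theorem \ref{thm:pencil}}
Let $\beta=2^{-19}$. We may assume that $\ell\le\beta/6$. Write $\ell_j$ for the $j$-th summand of $\ell$.

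\emph{Step 1: truncation.} Let $e_j$ be the spectral projection of $|x_j|$ for $[0,\beta]$. Then
\[
\varphi(e_j^\perp)\le\ell_j/\beta^3,\qquad\varphi(|x_j|^2e_j^\perp)\le\ell_j/\beta,\qquad\varphi(|x_j|^3e_j)\le\ell_j.
\]
Define, coordinatewise,
\[
\bar x_j=e_jx_je_j,\qquad\mm_j=\varphi(\bar x_j)\in\R^d,\qquad u_j=\bar x_j-\mm_j,
\]
and put $\mm=\sum_j\mm_j$ and $U=\sum_ju_j$. The projection $e=\bigwedge_je_j$ satisfies $eXe=e(\mm+U)e$. So \eqref{eq:rank} gives
\begin{equation}\label{eq:p1}
\Delta(\mu_{g(X)},\mu_{g(\mm+U)})\le\ell/\beta^3.
\end{equation}
Since $|\bar x_j|^2\le|x_j|^2e_j$ and $|\mm_j|\le\|\bar x_j\|_2$, we have $\|u_j\|_\infty\le2\beta$ and $\|u_j\|_3^3\le8\ell_j$.

Let $\Sigma$ be the covariance matrix of $U$, which is real and symmetric. For a unit vector $\omega\in\R^d$, put $w_j=\sum_k\omega_kx_j^{(k)}$. Then $w_j^2\le|x_j|^2$, so $\|w_je_j^\perp\|_2^2\le\ell_j/\beta$. As $w_j$ is centered,
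\[
|\langle\omega,\mm_j\rangle|=|\varphi(w_je_j^\perp)|\le\ell_j/\beta^2.
\]
Also $|\langle\omega,\mm_j\rangle|\le\beta$ and $\|w_j-e_jw_je_j\|_2^2\le2\ell_j/\beta$. Since
\[
\langle\omega,(I-\Sigma)\omega\rangle=\sum_j\big(\|w_j-e_jw_je_j\|_2^2+\langle\omega,\mm_j\rangle^2\big),
\]
we conclude that
\begin{equation}\label{eq:mSigma}
|\mm|\le\ell/\beta^2\qquad\text{and}\qquad\|I-\Sigma\|\le3\ell/\beta\le1/2.
\end{equation}

\emph{Step 2: the truncated sum.} We apply Theorem \ref{thm:Kol} over $M_m(\C)$ to $y_j=\sum_kQ_k\otimes u_j^{(k)}$, with $a=g(\mm)$. Since $\Sigma\ge I/2$, the covariance satisfies
\[
\eta(bb^*)=\sum_{k,l}\Sigma_{kl}Q_kbb^*Q_l\ge\frac12\sum_kQ_kbb^*Q_k.
\]
For $b,c\in M_m(\C)$, we can factor $cy_jb=\mathbf r\,\mathbf u_j$, where $\mathbf r$ is the row with entries $cQ_kb\otimes\1$ and $\mathbf u_j$ is the column with entries $\1_m\otimes u_j^{(k)}$. Here
\[
\mathbf r\mathbf r^*\le2c\,\eta(bb^*)\,c^*\otimes\1\qquad\text{and}\qquad\mathbf u_j^*\mathbf u_j=\1_m\otimes|u_j|^2.
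\]
With $c=\1_m$, this gives $y_jbb^*y_j\le8\beta^2\eta(bb^*)$. So \eqref{eq:dom} holds with $\rho=2^{3/2}\beta\le2^{-17}$. If $c\,\eta(bb^*)\,c^*\le\1_m$, it gives $\|cy_jb\|_3\le\sqrt2\|u_j\|_3$, so that $\Lambda\le2^5\ell$. Denoting by $S'$ the semicircular model of $U$, we obtain
\begin{equation}\label{eq:p2}
\Delta(\mu_{g(\mm+U)},\mu_{g(\mm+S')})\le2^{18}\ell.
\end{equation}

\emph{Step 3: restoring the mean and the covariance.} Take $S'$ free from $S$, and let $Y_t=g(t\mm+\sqrt t\,S'+\sqrt{1-t}\,S)$. Its covariance $\eta_t$ is built from the matrix $t\Sigma+(1-t)I\ge I/2$. Lemma \ref{lem:dyson} applies on $\C^+$, and with \eqref{eq:ward} it gives $G\eta_t(V)G^*\le V$. Hence the matrices $\widetilde Q_k=T^{-1}GQ_kT$ satisfy $\sum_k\widetilde Q_k\widetilde Q_k^*\le2$, and so $\sum_k\|\widetilde Q_k\|_2^2\le2$. By \eqref{eq:dPhi} and Lemma \ref{lem:dyson},
\[
\partial_t\Phi_t=-\sum_k\mm^{(k)}\tr_m(\widetilde Q_k)-\frac12\sum_{k,l}(\Sigma-I)_{kl}\tr_m(\widetilde Q_k\widetilde Q_l).
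\]
The Cauchy--Schwarz inequality, applied in the second sum after diagonalizing $\Sigma-I$, gives $|\partial_t\Phi_t|\le\sqrt2|\mm|+\|\Sigma-I\|$. By \eqref{eq:mSigma} and Lemma \ref{lem:transport} (ii),
\[
\Delta(\mu_{g(\mm+S')},\mu_{g(S)})\le\ell/\beta^2.
\]
Adding this to \eqref{eq:p1} and \eqref{eq:p2} proves the theorem.\qed

\subsection{Noncommutative polynomials: proof of Theorem \ref{thm:poly}}
We transfer the bounds from pencils to polynomials by Sylvester's law of inertia. Given \eqref{eq:lin} and $\lambda\in\R$, consider the selfadjoint pencil
\[
g_\lambda=\begin{bmatrix}-\lambda&v^*\\v&Q\end{bmatrix}.
\]
Only its constant coefficient, which lies in $M_{m+1}(\B)$, depends on $\lambda$. Put $\nu=m\F_{Q_0}(0)$.

\begin{lemma}\label{lem:inertia}
For every selfadjoint tuple $u$ in $\A$ and every $\lambda\in\R$,
\begin{equation}\label{eq:inertia}
(m+1)\F_{g_\lambda(u)}(0)=\F_{P(u)}(\lambda)+\nu.
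\end{equation}
Moreover, let $M\ge\|Q(u)^{-1}\|$ and $K_1=1+2M^2|v|^2$. For real $h$ with $|h|\le1/(2M)$,
\begin{equation}\label{eq:inertia2}
\F_{P(u)}(\lambda-K_1|h|)\le(m+1)\F_{g_\lambda(u)}(h)-\nu\le\F_{P(u)}(\lambda+K_1|h|).
\end{equation}
\end{lemma}

\begin{proof}
For a selfadjoint $y$, the number $\F_y(0)$ is the largest trace of a projection $e$ with $eye\le0$. Indeed, such an $e$ has trivial intersection with the spectral projection of $y$ for $(0,\infty)$. If $c$ is invertible, the range projection $f$ of $c^{-1}e$ has the same trace as $e$ and satisfies $fc^*ycf\le0$. By symmetry, $\F_{c^*yc}(0)=\F_y(0)$.

For $|h|\le1/(2M)$, the matrix $Q(u)-h$ is invertible, and its inverse has norm at most $2M$. By the Schur complement formula, $g_\lambda(u)-h$ is congruent to
\[
(P_h-\lambda)\oplus(Q(u)-h),\qquad\text{where}\qquad P_h=-h-v^*(Q(u)-h)^{-1}v.
\]
The operators $Q(tu)$ and $Q(u)-th$, for $0\le t\le1$, form a norm-continuous path of invertible selfadjoint elements from $Q_0$ to $Q(u)-h$. The trace of the negative spectral projection is constant along such a path. Therefore
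\[
(m+1)\F_{g_\lambda(u)}(h)=\F_{P_h}(\lambda)+\nu.
\]
Since $P_0=P(u)$ and $\|P_h-P_0\|\le K_1|h|$, both assertions follow from this identity and \eqref{eq:weyl}.
\end{proof}

By \eqref{eq:inertia},
\[
\Delta(\mu_{P(X)},\mu_{P(S)})\le(m+1)\sup_{\lambda\in\R}\Delta(\mu_{g_\lambda(X)},\mu_{g_\lambda(S)}).
\]
Part (i) now follows from Theorem \ref{thm:pencil}. Part (iii) follows from Corollary \ref{cor:CLT} (iv), applied over $M_{m+1}(\B)$, since that bound is uniform in the shift.

For part (ii), note that the entries of $Q^{-1}$ are polynomials and that $\|S^{(k)}\|\le2\sigma$. Hence $\|Q(S)^{-1}\|\le M$ for a constant $M$ depending only on $P$ and $\sigma$. Let
\[
h>h_0:=\sup_{\lambda\in\R}L(\mu_{g_\lambda(X)},\mu_{g_\lambda(S)}),
\]
so that $\F_{g_\lambda(S)}(-h)-h\le\F_{g_\lambda(X)}(0)\le\F_{g_\lambda(S)}(h)+h$ for all $\lambda$. If $h\le1/(2M)$, we apply \eqref{eq:inertia} to $X$ and \eqref{eq:inertia2} to $S$, and get
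\[
\F_{P(S)}(\lambda-K_1h)-(m+1)h\le\F_{P(X)}(\lambda)\le\F_{P(S)}(\lambda+K_1h)+(m+1)h.
\]
If $h>1/(2M)$, the L\'evy distance is trivially at most $2Mh$. Letting $h\searrow h_0$, we obtain
\[
L(\mu_{P(X)},\mu_{P(S)})\le\max\{K_1,m+1,2M\}\,h_0.
\]
Finally, $g_\lambda(X)$ is a constant plus a sum of centered elements that are free over $M_{m+1}(\B)$. The $j$-th of these has $L^p$-norm at most $\big(\sum_{k\ge1}\|Q_k\|\big)\|x_j\|_p$ for $2\le p\le\infty$. The bounds \eqref{eq:Winfty} and \eqref{eq:Levy} are uniform in the shift, so they control $h_0$ and give (ii).\qed

\begin{thebibliography}{99}

\bibitem{AEK} O.~H. Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields}, 173:293--373, 2019.

\bibitem{BGT} M.~Banna, N.~Gilliers, and P.-L. Tseng. Rates of convergence in the free multiplicative central limit theorem. arXiv:2505.18348, 2025.

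\bibitem{BM} M.~Banna and T.~Mai. Berry--Esseen bounds for the multivariate $\B$-free CLT and operator-valued matrices. arXiv:2105.02044, 2021.

\bibitem{BMS} S.~T. Belinschi, T.~Mai, and R.~Speicher. Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem. \emph{J. Reine Angew. Math.}, 732:21--53, 2017.

\bibitem{BV93} H.~Bercovici and D.~Voiculescu. Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.}, 42:733--773, 1993.

\bibitem{BV95} H.~Bercovici and D.~Voiculescu. Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. \emph{Probab. Theory Related Fields}, 103:215--222, 1995.

\bibitem{BiV} P.~Biane and D.~Voiculescu. A free probability analogue of the Wasserstein metric on the trace-state space. \emph{Geom. Funct. Anal.}, 11:1125--1138, 2001.

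\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.}, 34:1734--1838, 2024.

\bibitem{CFM} G.~C\'ebron, M.~Fathi, and T.~Mai. A note on existence of free Stein kernels. \emph{Proc. Amer. Math. Soc.}, 148:1583--1594, 2020.

\bibitem{CG} G.~P. Chistyakov and F.~G\"otze. Limit theorems in free probability theory. I. \emph{Ann. Probab.}, 36:54--90, 2008.

\bibitem{FN} M.~Fathi and B.~Nelson. Free Stein kernels and an improvement of the free logarithmic Sobolev inequality. \emph{Adv. Math.}, 317:193--223, 2017.

\bibitem{JL} D.~Jekel and W.~Liu. An operad of non-commutative independences defined by trees. \emph{Dissertationes Math.}, 553:1--100, 2020.

\bibitem{JPX} M.~Junge, J.~Parcet, and Q.~Xu. Rosenthal type inequalities for free chaos. \emph{Ann. Probab.}, 35:1374--1437, 2007.

\bibitem{Kar} V.~Kargin. On superconvergence of sums of free random variables. \emph{Ann. Probab.}, 35:1931--1949, 2007.

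\bibitem{MS} M.~Maejima and N.~Sakuma. The Berry--Esseen estimate in the free central limit theorem. arXiv:2608.05866, 2026.

\bibitem{Mai} T.~Mai. The Dyson equation for $2$-positive maps and H\"older bounds for the L\'evy distance of densities of states. arXiv:2210.04743, 2022.

\bibitem{MSp} T.~Mai and R.~Speicher. Operator-valued and multivariate free Berry--Esseen theorems. arXiv:1202.2740, 2012.

\bibitem{Neu} L.~Neufeld. Weighted sums and Berry--Esseen type estimates in free probability theory. \emph{Probab. Theory Related Fields}, 190:803--879, 2024.

\bibitem{NS} A.~Nica and R.~Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{Sak} A.~I. Sakhanenko. Estimates in an invariance principle. In \emph{Limit Theorems of Probability Theory}, Trudy Inst. Mat. 5, pages 27--44. Nauka, Novosibirsk, 1985.

\bibitem{Shl} D.~Shlyakhtenko. $A$-valued semicircular systems. \emph{J. Funct. Anal.}, 166:1--47, 1999.

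\bibitem{Sp98} R.~Speicher. Combinatorial theory of the free product with amalgamation and operator-valued free probability theory. \emph{Mem. Amer. Math. Soc.}, 132(627), 1998.

\bibitem{Sp07} R.~Speicher. On the rate of convergence and Berry--Esseen type theorems for a multivariate free central limit theorem. arXiv:0712.2974, 2007.

\bibitem{Voi86} D.~Voiculescu. Addition of certain non-commuting random variables. \emph{J. Funct. Anal.}, 66:323--346, 1986.

\bibitem{Voi95} D.~Voiculescu. Operations on certain non-commutative operator-valued random variables. \emph{Ast\'erisque}, 232:243--275, 1995.

\end{thebibliography}

\end{document}
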